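\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the HSM inequality]{A short proof of the Hardy-Sobolev-Maz'ya inequality for arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hardy-Sobolev-Maz'ya inequality of Frank and Loss, which holds on every domain in $\R^N$, $N\geq3$, with a constant depending only on $N$. The idea is that Hardy's inequality on a half-line needs only the positive part of the derivative, and that the negative part alone controls the total variation. The same argument covers all powers $1<p<N$ of the gradient.
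\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Hardy-Sobolev-Maz'ya inequalities}

A Hardy-Sobolev-Maz'ya inequality says that the Dirichlet integral still controls the critical Sobolev norm after the sharp Hardy term has been subtracted from it. The first such inequality, for a half-space, is due to Maz'ya \cite{Ma}. Filippas, Maz'ya and Tertikas \cite{FiMaTe1,FiMaTe2} treated smooth, bounded, convex domains and asked whether the constant can be made independent of the domain. Frank and Loss \cite{FrLo} showed that it can. They also removed the convexity assumption by working with the mean distance of Davies \cite{Da}. Our purpose is to give a simpler proof of their theorem.

Let $\sigma$ be the rotation invariant probability measure on $\Sph^{N-1}$. For an open set $\Omega\subsetneq\R^N$, a point $x\in\Omega$ and a direction $e\in\Sph^{N-1}$ put
$$
d_e(x):=\inf\{|t|:\ x+te\notin\Omega\}\,,
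\qquad
D_\Omega(x):=\left(N\int_{\Sph^{N-1}}d_e(x)^{-2}\,d\sigma(e)\right)^{-\frac12},
$$
with $\inf\emptyset=\infty$. The theorem in question is \cite[Theorem 1.1]{FrLo}.

\begin{theorem}\label{main}
For each $N\geq3$ there is a $K_N>0$ such that, for all open sets $\Omega\subsetneq\R^N$ and all $u\in C_0^\infty(\Omega)$,
\begin{equation}\label{eq:main}
\int_\Omega\left(|\nabla u|^2-\frac{|u|^2}{4D_\Omega^2}\right)dx
\geq K_N\left(\int_\Omega|u|^{\frac{2N}{N-2}}\,dx\right)^{\frac{N-2}N}.
\end{equation}
\end{theorem}

For convex $\Omega$ one has $D_\Omega(x)\leq\dist(x,\Omega^c)$, so that \eqref{eq:main} contains the inequality with the ordinary distance. Our value of $K_N$, given in \eqref{eq:const}, is explicit, but we have not optimized it and claim no improvement over \cite{FrLo} in this respect.

Other powers of the gradient cause no extra work. For $r\geq1$ define $m_r$ by
\begin{equation}\label{eq:mr}
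\int_{\Sph^{N-1}}|e\cdot a|^r\,d\sigma(e)=m_r\,|a|^r\,,\qquad a\in\R^N\,.
\end{equation}
Explicitly, $m_r=\Gamma(\frac{r+1}2)\Gamma(\frac N2)/(\sqrt\pi\,\Gamma(\frac{N+r}2))$, and $m_2=1/N$. For $1<p<\infty$ we write $p'=p/(p-1)$ and $\kappa_p=(p')^{-p}$. Following Tidblom \cite{Ti}, we set
$$
D_{\Omega,p}(x):=\left(m_p^{-1}\int_{\Sph^{N-1}}d_e(x)^{-p}\,d\sigma(e)\right)^{-\frac1p},
$$
and we call
$$
h_{\Omega,p}[u]:=\int_\Omega\left(|\nabla u|^p-\kappa_p\,\frac{|u|^p}{(D_{\Omega,p})^p}\right)dx
$$
the \emph{Hardy deficit} of $u$. Thus $h_{\Omega,2}[u]$ is the left side of \eqref{eq:main}, and Theorem \ref{main} is the case $p=2$ of the following result.

\begin{theorem}\label{mainp}
For $1<p<N$ there is a $K_{N,p}>0$ such that, for all open sets $\Omega\subsetneq\R^N$ and all $u\in C_0^\infty(\Omega)$,
\begin{equation}\label{eq:mainp}
h_{\Omega,p}[u]\geq K_{N,p}\left(\int_\Omega|u|^{\frac{Np}{N-p}}\,dx\right)^{\frac{N-p}N}.
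\end{equation}
\end{theorem}

For $p\geq2$ this is \cite[Theorem 1.3]{FrLo}. The range $1<p<2$ was left open there and was settled recently by Banerjee, Kijaczko and Sahu \cite{BaKiSa}. We also recover the low-dimensional substitute for \eqref{eq:main}, which is \cite[Theorem 1.2]{FrLo}.

\begin{theorem}\label{main12}
For $N\in\{1,2\}$ and $2\leq q<\infty$ there is a $c_{N,q}>0$ such that, for all open sets $\Omega\subsetneq\R^N$ and all $u\in C_0^\infty(\Omega)$,
\begin{equation}\label{eq:main12}
h_{\Omega,2}[u]^\theta\,\|u\|_2^{2(1-\theta)}\geq c_{N,q}\,\|u\|_q^2\,,
\qquad\theta=\tfrac N2\left(1-\tfrac2q\right).
\end{equation}
\end{theorem}

\subsection{A bound on the total variation}

The textbook proof of Sobolev's inequality applies the $L^1$ Sobolev inequality to $|u|^k$ and then uses the chain rule and H\"older's inequality in the form
$$
\|\nabla|u|^k\|_1\leq k\,\|\nabla u\|_p\,\||u|^{k-1}\|_{p'}\,.
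$$
All three theorems follow from the fact that, up to a constant, this bound survives the subtraction of the Hardy term.

\begin{theorem}\label{tv}
Let $N\geq1$, $1<p<\infty$ and $k>1$. For all open sets $\Omega\subsetneq\R^N$ and all $u\in C_0^\infty(\Omega)$ one has $h_{\Omega,p}[u]\geq0$ and
\begin{equation}\label{eq:tv}
\|\nabla|u|^k\|_1\leq(8k+6p')\,\frac{m_p^{1/p}}{m_1}\ h_{\Omega,p}[u]^{\frac1p}\ \||u|^{k-1}\|_{p'}\,.
\end{equation}
\end{theorem}

\subsection{Strategy of the proof}

Both sides of \eqref{eq:tv} behave well under averaging over lines, so the problem is one-dimensional. The mechanism is most easily seen on a half-line with $p=2$. Let $f\geq0$ have compact support in $(0,\infty)$, and write $f'_\pm=\max\{\pm f',0\}$ for its rates of ascent and descent. Since $f(t)\leq\int_0^tf'_+\,ds$, Hardy's inequality holds with $f'_+$ in place of $f'$. The descent is therefore left over:
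$$
\int_0^\infty\left(|f'|^2-\frac{f^2}{4t^2}\right)dt\geq\int_0^\infty(f'_-)^2\,dt\,.
$$
On the other hand, $f^k$ goes down exactly as much as it goes up, so
$$
\int_0^\infty|(f^k)'|\,dt=2k\int_0^\infty f^{k-1}f'_-\,dt\leq2k\,\|f'_-\|_2\,\|f^{k-1}\|_2\,.
$$
These two lines prove a bound of the form \eqref{eq:tv} on the half-line. A bounded interval is cut in two at the lowest point of $f$ in the middle third, and each piece is treated in the same way.

We use only two classical results. The first is Hardy's inequality \cite[Theorem 327]{HaLiPo}: for $1<p<\infty$, $\tau>0$ and measurable $\phi\geq0$,
\begin{equation}\label{eq:hardy}
\int_0^\tau\phi^p\,dt\geq\kappa_p\int_0^\tau\left(\frac1t\int_0^t\phi\,ds\right)^pdt\,.
\end{equation}
The second is the $L^1$ Sobolev inequality of Gagliardo and Nirenberg \cite[Section 5.6.1]{Ev}: for $N\geq2$ there is an $S_N>0$ such that
\begin{equation}\label{eq:sob}
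\|\nabla w\|_1\geq S_N\,\|w\|_{\frac N{N-1}}\,,\qquad w\in C_0^1(\R^N)\,.
\end{equation}

Let us compare this with earlier proofs. Frank and Loss bound the \emph{supremum} of a function on an interval. They make a ground state substitution and then estimate the value at the midpoint separately, by an integration by parts with a tuned weight if $p=2$, and by a convexity inequality, a cut-off and a case distinction if $p>2$. They then adapt the Gagliardo-Nirenberg product argument to these bounds and average over coordinate frames. This scheme is also followed by Dyda and Frank \cite{DyFr} in the fractional case and, with a convexity estimate suited to $p<2$, in \cite{BaKiSa}. The proof below needs no ground state substitution, no convexity estimate and no distinction of cases. Because it bounds the \emph{total variation}, the product argument need not be redone and \eqref{eq:sob} applies as it stands.

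Several ingredients are borrowed. Averaging over directions is due to Davies \cite{Da}. The idea of averaging a scale invariant one-dimensional inequality that couples the Hardy deficit with a power of the function is due to Frank and Loss \cite{FrLo}. Weighted $L^1$ Sobolev inequalities are applied to powers of the function in \cite{FiMaTe2,BaKiSa}. The intermediate bound \eqref{eq:first} is a remainder estimate of the kind found in \cite{BrMa,HoHoLa,Ti}. Finally, one-signed parts of directional derivatives appear in the Sobolev inequalities of Haberl and Schuster \cite{HaSc}, where there is no Hardy term. What seems to be new is to spend one sign of the derivative on the Hardy term and the other on the Sobolev term.

\section{Proof of Theorems \ref{main}, \ref{mainp}, \ref{main12} and \ref{tv}}

A reader interested only in Theorem \ref{main} may take $p=p'=2$ and $\kappa_p=\frac14$ throughout, and may skip Subsection \ref{sec:low}.

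\subsection{A one-dimensional inequality}

\begin{proposition}\label{key}
Let $1<p<\infty$ and $k>1$. Let $f\geq0$ be a Lipschitz function with compact support in a bounded open interval $I$, and put
$$
h:=\int_I\left(|f'|^p-\kappa_p\,\frac{f^p}{\dist(t,I^c)^p}\right)dt\,.
$$
Then $h\geq0$ and
\begin{equation}\label{eq:key}
\int_I|(f^k)'|\,dt\leq(8k+6p')\ h^{\frac1p}\left(\int_If^{(k-1)p'}\,dt\right)^{\frac1{p'}}.
\end{equation}
\end{proposition}

\begin{proof}
Inequality \eqref{eq:key} is invariant under translations and dilations, so let $I=(0,1)$. Since $f(t)\leq\int_0^tf'_+\,ds$ and $f(t)\leq\int_t^1f'_-\,ds$, Hardy's inequality \eqref{eq:hardy} gives, for every $\tau\in[0,1]$,
\begin{equation}\label{eq:onesided}
\int_0^\tau(f'_+)^p\,dt\geq\kappa_p\int_0^\tau\frac{f^p}{t^p}\,dt\,,
\qquad
\int_\tau^1(f'_-)^p\,dt\geq\kappa_p\int_\tau^1\frac{f^p}{(1-t)^p}\,dt\,.
\end{equation}
We use these inequalities twice. First we take both of them over the whole interval and add. As $|f'|^p=(f'_+)^p+(f'_-)^p$ and $t^{-p}+(1-t)^{-p}\geq\dist(t,I^c)^{-p}+1$, we get
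\begin{equation}\label{eq:first}
h\geq\kappa_p\int_0^1f^p\,dt\,.
\end{equation}
In particular, $h\geq0$ and $\|f\|_p\leq p'h^{1/p}$.

Next, let $\tau$ be a point at which $f$ attains its minimum over $J:=[\frac13,\frac23]$, and let
$$
g:=f'_-\ \text{ on }(0,\tau)\,,\qquad g:=f'_+\ \text{ on }(\tau,1)\,.
$$
This is the part of the derivative that \eqref{eq:onesided} does not use. The right sides in \eqref{eq:onesided} account for the whole Hardy term outside $J$, and on $J$ we have $\dist(t,I^c)\geq\frac13$. Together with \eqref{eq:first} this gives
\begin{align*}
\int_0^1g^p\,dt
&=\int_0^1|f'|^p\,dt-\int_0^\tau(f'_+)^p\,dt-\int_\tau^1(f'_-)^p\,dt\\
&\leq h+3^p\kappa_p\int_Jf^p\,dt\leq(1+3^p)\,h\,,
\end{align*}
and so $\|g\|_p\leq4h^{1/p}$.

Finally, $|f'|=f'+2g$ on $(0,\tau)$ and $|f'|=-f'+2g$ on $(\tau,1)$. Multiplying by $kf^{k-1}$ and integrating, we find
$$
\int_0^1|(f^k)'|\,dt=2f(\tau)^k+2k\int_0^1f^{k-1}g\,dt\leq\int_0^1f^{k-1}\,(6f+2kg)\,dt\,,
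$$
because $f(\tau)^k\leq3\int_Jf^k\,dt$ by the choice of $\tau$. Now \eqref{eq:key} follows from H\"older's inequality and the bounds on $\|f\|_p$ and $\|g\|_p$.
\end{proof}

\subsection{Averaging over lines}

We now give the \emph{proof of Theorem \ref{tv}}. The function $v:=|u|$ is Lipschitz and satisfies $|\nabla v|\leq|\nabla u|$ a.e., so $h_{\Omega,p}[v]\leq h_{\Omega,p}[u]$. Intersecting $\Omega$ with an open ball that contains $\supp u$ can only decrease each $d_e$, and hence the deficit. It therefore suffices to prove the theorem for $v$ and for bounded $\Omega$.

For $e\in\Sph^{N-1}$ and $y\in e^\perp$, the set $\{t:\ y+te\in\Omega\}$ is a disjoint union of bounded open intervals $I$. On each of them $f(t):=v(y+te)$ has compact support and $\dist(t,I^c)=d_e(y+te)$, so Proposition \ref{key} applies. We sum \eqref{eq:key} over $I$, integrate over $y$ and average over $e$. Since the one-dimensional deficits are non-negative, we may apply H\"older's inequality on the right side each time. The result is
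$$
\int_{\Sph^{N-1}}\int_\Omega|e\cdot\nabla(v^k)|\,dx\,d\sigma(e)\leq(8k+6p')\ H^{\frac1p}\,\|v^{k-1}\|_{p'}\,,
$$
where
$$
H:=\int_{\Sph^{N-1}}\int_\Omega\left(|e\cdot\nabla v|^p-\kappa_p\,\frac{v^p}{d_e^p}\right)dx\,d\sigma(e)\geq0\,.
$$
All integrands are bounded, because $d_e\geq\dist(\supp v,\Omega^c)>0$ on $\supp v$. By Fubini's theorem and \eqref{eq:mr}, the left side of the inequality equals $m_1\|\nabla(v^k)\|_1$, and $H=m_p\,h_{\Omega,p}[v]$. This proves \eqref{eq:tv}.
\qed

\subsection{The inequality for $p<N$}

We turn to the \emph{proof of Theorems \ref{main} and \ref{mainp}}. Let $q=\frac{Np}{N-p}$ and $k=\frac{(N-1)p}{N-p}$. Then $k>1$, so $|u|^k\in C^1_0(\R^N)$, and
$$
\frac{kN}{N-1}=(k-1)p'=q\,.
$$
By \eqref{eq:sob} and \eqref{eq:tv},
$$
S_N\,\|u\|_q^k\leq\|\nabla|u|^k\|_1\leq(8k+6p')\,\frac{m_p^{1/p}}{m_1}\ h_{\Omega,p}[u]^{\frac1p}\,\|u\|_q^{k-1}\,.
$$
If $u\not\equiv0$, we divide by $\|u\|_q^{k-1}$ and obtain \eqref{eq:mainp}, and for $p=2$ also \eqref{eq:main}, with
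\begin{equation}\label{eq:const}
K_{N,p}=\frac1{m_p}\left(\frac{m_1S_N}{8k+6p'}\right)^p,\qquad K_N=K_{N,2}\,.
\end{equation}
This completes the proof.
\qed

\subsection{The inequality in dimensions one and two}\label{sec:low}

It remains to give the \emph{proof of Theorem \ref{main12}}. We use \eqref{eq:tv} with $p=2$ and abbreviate $h=h_{\Omega,2}[u]$. No constant below depends on $\Omega$ or $u$.

\emph{The case $N=1$.} With $k=2$ we have $\|u\|_\infty^2\leq\|(|u|^2)'\|_1\leq Ch^{1/2}\|u\|_2$. Inserting this into $\|u\|_q^q\leq\|u\|_\infty^{q-2}\|u\|_2^2$ gives \eqref{eq:main12}.

\emph{The case $N=2$.} Here \eqref{eq:sob} and \eqref{eq:tv} give
$$
\int_\Omega|u|^{2k}\,dx\leq C_k\,h\int_\Omega|u|^{2k-2}\,dx\,,\qquad k=2,3,\ldots
$$
By induction, $\|u\|_{2k}^{2k}\leq C_k'\,h^{k-1}\|u\|_2^2$, which is \eqref{eq:main12} for $q=2k$. Any other $q$ lies between $2$ and some $2k$, and H\"older's inequality between these two exponents gives the claim.
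\qed

\end{document}
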